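\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\rad}{\mathrm{r}}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\title[Intermediate growth and non-negative curvature]{Intermediate volume growth and non-negative Bakry-Emery curvature for unbounded graph Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a locally finite graph with standard weights and counting measure which satisfies $CD(0,\infty)$ and whose balls of radius $R$ about a fixed vertex contain between $e^{c(\log R)^2}$ and $e^{C(\log R)^2}$ vertices. Hence, the polynomial growth and volume doubling theorems for non-negatively curved graphs of bounded degree do not extend to unbounded Laplacians.
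\end{abstract}

\maketitle

\section{Introduction}

Riemannian manifolds of non-negative Ricci curvature have polynomial volume growth. Finding the analogue for the discrete Bakry-Emery curvature of \cite{BE,Sch,LY} has been a guiding problem of the subject. For graphs of bounded degree satisfying $CD(0,\infty)$, polynomial growth was conjectured in \cite[Conjecture~9.10]{CLP}. Partial results were obtained in \cite{Mu,RP,Sa,BPS}. Recently, Guo, Huang and Huang \cite{GHH} proved the conjecture together with volume doubling, and Ding, Liu and Zhou \cite{DLZ} found the optimal exponent $\lfloor d/2\rfloor$ for degree at most $d$.

Much of the underlying analysis does not need a degree bound. Hua and Lin \cite{HL} proved gradient estimates for unbounded Laplacians under a completeness assumption. Keller and M\"unch \cite{KM} proved them under an ellipticity condition which holds for all \emph{combinatorial graphs}, i.e., locally finite graphs with standard weights and counting measure. However, as pointed out in \cite{HL}, it has been unclear what volume growth is possible in this setting. We show that it need not be polynomial.

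\begin{theorem}\label{thm:main}
There are a connected combinatorial graph satisfying $CD(0,\infty)$, a vertex $o$ and constants $c,C>0$ such that
\[
e^{c(\log R)^2}\le |B_R(o)|\le e^{C(\log R)^2},\qquad R\ge2,
\]
and $\Deg(x)\le C(1+d(o,x))^2$ for all vertices $x$.
\end{theorem}

We compare this with earlier examples. For the \emph{normalized} Laplacian, there are non-negatively curved antitrees of exponential growth \cite{CLMP}. For the non-normalized Laplacian, the non-negatively curved antitree of \cite{CLMP} with spheres of size $k$ grows quadratically. Weighted half-lines with counting measure and $CD(0,\infty)$ also grow at most quadratically in their natural intrinsic metric \cite{HM}. The lattices $\Z^n$ show that the exponent has to depend on the degree, but an infinite Cartesian product is not locally finite. To our knowledge, Theorem~\ref{thm:main} gives the first combinatorial graph with $CD(0,\infty)$ and superpolynomial growth. We do not determine the fastest possible growth; in particular, we do not know whether it can be exponential.

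Our graph approximates a half-line with a log-concave density $e^{H}$, $H(r)\approx(\log r)^4$. The difficulty is that this density has to consist of actual vertices, while rapid growth of the degree costs curvature. We let the edges along the half-line become sparser as the vertices become denser. This costs almost nothing when the edges come from nested random generating sets, in the spirit of \cite{AR}. From time to time, the surplus of vertices is turned into new coordinates of an abelian group, and old coordinates are decoupled from the half-line. Decoupled coordinates do no harm, for the same reason that abelian Cayley graphs satisfy $CD(0,\infty)$, see \cite{KKRT}. The concavity of $H$ pays for each such conversion.

Section~\ref{s:setup} contains the basic notions and Section~\ref{s:constr} the construction. In Section~\ref{s:radial} we estimate $\Gamma_2$ of the position function. In Section~\ref{s:gap} we show that this is essentially the only function with small $\Gamma_2$. The two parts are combined in Section~\ref{s:proof}, and Section~\ref{s:appl} lists some consequences.

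\section{Setup and notations}\label{s:setup}

Consider a combinatorial graph with vertex set $X$ and adjacency relation $\sim$. We write $\Deg$ for the degree, $d$ for the graph distance and $B_R(o)$ for the closed balls. Let
\begin{gather*}
\Delta f(x)=\sum_{y\sim x}(f(y)-f(x)),\qquad 2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f,\\
2\Gamma_2(f,g)=\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(\Delta f,g),
\end{gather*}
and $\Gamma(f)=\Gamma(f,f)$, $\Gamma_2(f)=\Gamma_2(f,f)$. The graph satisfies $CD(0,n)$, $n\in(0,\infty]$, if $\Gamma_2(f)\ge\frac1n(\Delta f)^2$ for all $f\colon X\to\R$.

If $f(x)=0$, then expanding the definition gives the well-known formula
\begin{equation}\label{eq:G2}
4\Gamma_2(f)(x)=\sum_{x\sim y\sim z}(f(z)-2f(y))^2-\sum_{y\sim x}(\Deg(x)+\Deg(y))f(y)^2+2(\Delta f(x))^2 .
\end{equation}
By polarization, we get for $u(x)=g(x)=0$
\begin{equation}\label{eq:pol}
4\Gamma_2(u,g)(x)=\sum_zE(z)g(z)+\sum_{y\sim x}F(y)g(y),
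\end{equation}
where
\[
E(z)=\sum_{y:\,x\sim y\sim z}(u(z)-2u(y)),\qquad
F(y)=(\Deg(y)-\Deg(x))u(y)-2(\Delta u(y)-\Delta u(x)).
\]

\begin{lemma}\label{l:aut}
Let $\Delta^\rad$ be the Laplacian of a combinatorial graph on which a vector space over $\mathbb F_2$ acts by automorphisms $x\mapsto x+s$. Let $S$ be a finite set of vectors, $\delta_sf(x)=f(x+s)-f(x)$ and $\Delta=\Delta^\rad+\sum_{s\in S}\delta_s$. Then $\Gamma_2(f)=\Gamma_2^\rad(f)+M(f)$, where
\[
M(f)=\sum_{s\in S}\Gamma^\rad(\delta_sf)+\frac14\sum_{s,s'\in S}(\delta_s\delta_{s'}f)^2 .
\]
If $K\subseteq S\cup\{0\}$ is a subspace with $|K|\ge\Deg^\rad(x)$, then the neighbors $y$ of $x$ in the original graph satisfy $\sum_y\sum_{s\in K}(\delta_sf(y))^2\le 8M(f)(x)$.
\end{lemma}

\begin{proof}
The terms of $2\Gamma_2(f)$ involving both $\Delta^\rad$ and $\delta_s$ are
\[
\tfrac12\Delta^\rad(\delta_sf)^2+\delta_s\Gamma^\rad(f)-2\Gamma^\rad(f,\delta_sf)-\delta_sf\cdot\delta_s\Delta^\rad f .
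\]
Since $\delta_s\Delta^\rad=\Delta^\rad\delta_s$ and $\delta_s\Gamma^\rad(f)=2\Gamma^\rad(f,\delta_sf)+\Gamma^\rad(\delta_sf)$, they add up to $2\Gamma^\rad(\delta_sf)$. The same computation applies to pairs $s\ne s'$, and a single $\delta_s$ contributes $\frac14(\delta_s^2f)^2$ to $\Gamma_2(f)$.

The average of $\delta_s\delta_{s'}f(x)$ over $s'\in K$ is $-\delta_sf(x)$ for $s\in K$. Hence,
\[
|K|\sum_{s\in K}(\delta_sf(x))^2\le\sum_{s,s'\in S}(\delta_s\delta_{s'}f(x))^2 .
\]
The last claim now follows from $(\delta_sf(y))^2\le2(\delta_sf(y)-\delta_sf(x))^2+2(\delta_sf(x))^2$.
\end{proof}

\section{Construction of the graph}\label{s:constr}

\subsection{Scales}
Let $\eta>0$ be a small absolute constant, $q_j=2^{\lceil\eta j\rceil}$ and $k_j=\sum_{i\le j}\lceil\eta i\rceil$. Only large $j$ will be considered. In a vector space over $\mathbb F_2$ with basis $e_1,e_2,\ldots$, let
\[
G_j=\operatorname{span}\{e_i: i\le k_j+j\},\quad K_j=\operatorname{span}\{e_i:k_j<i\le k_j+j\},\quad I_j=K_{j-1}\cap K_j .
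\]
Grouping basis vectors, we have
\[
K_{j-1}=A_j\oplus I_j,\qquad K_j=I_j\oplus Z_j,\qquad G_j=G_{j-1}\oplus Z_j
\]
with $|K_j|=2^j$, $|A_j|=q_j$ and $|Z_j|=2q_j$.

Define $r_j$ by $(\log r_j)^4=\log(2^{j/2}q_j^2|G_j|)$ and put $L_j=r_{j+1}-r_j$. With $\kappa=(2/(\eta\log 2))^{1/2}$, let
\[
D(r)=\frac{2^{\kappa(\log r)^2}}{\log\log r},\qquad \ell(r)=D(r)^{-1/2},\qquad D_j=D(r_j),\qquad \ell_j=\ell(r_j).
\]
We think of $\ell$ as the length of the edges along the half-line and of $D$ as their number. Since $k_j=\eta j^2/2+O(j)$, we have $\kappa(\log r_j)^2=j+O(1)$. Thus, on $[r_{j-1},r_{j+1}]$,
\begin{equation}\label{eq:scales}
D\asymp 2^j/\log j,\qquad L_j\asymp r/\log r=e^{O(\sqrt j)},\qquad |\ell'/\ell|\lesssim1/L_j .
\end{equation}

The symbols $\lesssim$, $\asymp$, $O$, $o$ refer to $j\to\infty$, and their constants may depend on $\eta$. We drop the index $j$ when it is fixed. We write $a\preceq b$ or $a=O_*(b)$ if $|a|\le q^Cb$ for large $j$, \emph{with $C$ independent of $\eta$}. For instance, $j\preceq1$ and $L\preceq1$. Only finitely many such $C$ occur below, and we choose $\eta$ so small that $q^C\le D^{0.001}$ for all of them.

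Let $\chi\ge0$ be smooth, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Put
\[
H(r)=(\log r)^4-\sum_j\int_r^\infty(s-r)\,D_j^{0.01}\,\chi\big(D_j^{0.05}(s-r_j)\big)\,ds .
\]
Then $H=(\log r)^4+o(1)$, $H'\asymp(\log r)^3/r$ and $H^{(k)}=O(D^{0.01+0.05(k-2)})$ for $k\ge2$. Moreover,
\begin{equation}\label{eq:concave}
-H''\gtrsim\sqrt j\,L_j^{-2}\ \text{ on }[r_{j-1},r_{j+1}],\qquad -H''(r)\ge D_j^{0.01}\ \text{ if }|r-r_j|\le2D_j^{-0.05}.
\end{equation}

\subsection{Vertices}
Choose functions $T_j$ with $T_j'=e^H/|G_j|$ and $T_{j-1}=2q_jT_j+\frac12$. By the choice of $r_j$, the function $W=\ell T_j'$ satisfies $q^2\le W\le q^4$ on and near $[r_j,r_{j+1}]$.

Assign to the elements $\zeta\in Z_j$ the numbers $\eps_\zeta=(i+\frac12)/(2q_j)-\frac12$, $0\le i<2q_j$. Let $\tau_j(r)=\tau((r-r_j)/\ell_j)$ for a fixed smooth $\tau$ which equals $1$ on $(-\infty,10]$ and $0$ on $[11,\infty)$. A \emph{$j$-site} is a pair $p=(n,\zeta)\in\Z\times Z_j$. Its \emph{position} $\rho(p)$ is the solution $r$ of
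\[
T_j(r)-\eps_\zeta\tau_j(r)=n .
\]
An interval of length $\ell$ contains $(2+o(1))qW\preceq1$ sites. For a large $j_0$, to be fixed in Section~\ref{s:proof}, the vertex set is
\[
X=\bigcup_{j\ge j_0}\{(p,a): p\text{ is a $j$-site},\ r_j\le\rho(p)<r_{j+1},\ a\in G_{j-1}\},\qquad\rho(p,a)=\rho(p).
\]

Beyond $r_j+11\ell_j$, the $2q_j$ sites $(n,\zeta)$ share the position $T_j^{-1}(n)$. There, we also write the vertices as $(n,a)\in\Z\times G_j$. Up to $r_j+10\ell_j$, the $j$-sites occupy each of the positions $T_{j-1}^{-1}(n)$ exactly once. So vertices within $10\ell_j$ of $r_j$, and also those somewhat further to the left, can be written either with $(j-1)$-sites or with $j$-sites.

\subsection{Weights}
Let $\varphi$ be the probability density proportional to $t^2e^{-1/(1-t^2)}$ on $(-1,1)$, and let $\sigma^2$ be its variance. Note that $\varphi(0)=0$ and that $\sqrt\varphi$ is Lipschitz.

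By mollifying a piecewise linear function, choose $\vartheta_j\colon\R\to[0,\pi/2]$ which equals $0$ up to $r_j+3L_j/5$ and $\pi/2$ from $r_{j+1}-20\ell_{j+1}$ on, such that
\[
|\vartheta_j'|\lesssim1/L,\qquad|\vartheta_j^{(k)}|\lesssim_k\ell^{-k},\qquad \pi/2-\vartheta_j(r)\gtrsim(r_{j+1}-r)/L\ \text{ on }[r_j,r_{j+1}-30\ell_{j+1}].
\]
Put $\theta=\cos^2\vartheta_j$. For $\alpha\in A_j$, let
\[
\mu_r(\alpha)=(1-\theta(r))1_{\{\alpha=0\}}+\theta(r)/q,\qquad \nu_r(s,\alpha)=\ell(r)^{-3}\varphi(s/\ell(r))\,\mu_r(\alpha).
\]
With $\bar\mu(\alpha)=1_{\{\alpha=0\}}+1/q$, we have
\begin{equation}\label{eq:lip}
\big|\partial_r\sqrt{\mu_r}\big|\lesssim L^{-1}\sqrt{\bar\mu},\qquad \big|\partial_r\sqrt{\nu_r}\big|\lesssim L^{-1}\ell^{-3/2}\sqrt{\bar\mu}.
\end{equation}
For $j$-sites $p,p'$ with positions $r,r'$, the \emph{ideal weights} are
\[
N^\circ(p,p',\alpha)=|G_{j-1}|\,e^{-(H(r)+H(r'))/2}\,\nu_{(r+r')/2}(r'-r,\alpha).
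\]
They are $O(N_0)$, where $N_0=|G_{j-1}|e^{-H}\ell^{-3}\asymp D/(qW)$, and $N_0=o(|I_j|)$. Plain rounding would cause curvature errors of order at least one, so we round more carefully.

\begin{lemma}\label{l:round}
There are integers $N(p,p',\alpha)\ge0$, symmetric in $p,p'$ and depending only on $j$, $\alpha$ and the positions, with the following properties.
\begin{itemize}
\item[(a)] $N-N^\circ=O_*(1)$. Moreover, $N=\lfloor N^\circ\rfloor$ unless $\alpha=0$, $N^\circ\succeq D$ and both positions lie in $J=[r_j+40\ell_j,r_{j+1}-40\ell_{j+1}]$.
\item[(b)] If $\rho(p)\in J$ has distance at least $2\ell$ from the ends of $J$, then
\[
\sum_{p',\alpha}(N-N^\circ)(p,p',\alpha)\,(\rho(p')-\rho(p))^k=O(\ell^k/q),\qquad k=1,2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For symmetric weights $w$ on $\Z$, call $\sum_{i'}w(i,i')(i'-i)^k$, $k=1,2$, the moments at $i$. A unit weight on $\{0,m\}$ has at every point the same moments as the weights
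\[
w_2(i)=\tfrac m2(i+1)(m-1-i)\ \text{ on }\{i,i+2\},\qquad w_1(i)=m-2w_2(i)-2w_2(i-1)\ \text{ on }\{i,i+1\},
\]
where $0\le i\le m-1$. This is immediate, since $w_2$ has second difference $-m$ and vanishes at $-1$ and $m-1$.

Index the positions in $J$ by integers $n$. For each pair $n<n'$, replace the deficit $\sum_\alpha(N^\circ-\lfloor N^\circ\rfloor)\in[0,q]$ by short weights in this way. Add up these short weights, round them to integers, and add the result to $\lfloor N^\circ(\cdot,\cdot,0)\rfloor$. The corrections are $O(qW^5)$. They concern pairs with $|n-n'|\in\{1,2\}$, for which $N^\circ\succeq D$. This gives (a).

By construction, $\sum_{n',\alpha}(N-N^\circ)(n'-n)^k=O(1)$ for $n$ as in (b). There are $2q$ sites at each position, and $\rho(p')-\rho(p)=(n'-n)\ell/W+O(\ell^2)$. So the sum in (b) is $O(q\ell^k/W^k)+O_*(\ell^{k+1})$.
\end{proof}

\subsection{Edges}
We fix a linear order on each $I_j$ as in the next lemma, and write $[N]$ for the set of its first $N$ elements.

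\begin{lemma}\label{l:random}
The orders can be chosen such that, for all large $j$ and all intervals $J,J'\subseteq I_j$ and $J''\subseteq I_{j-1}$,
\begin{align*}
|J\cap(J'+h)|&=m+O_*(1+\sqrt m),& m&=|J||J'|/|I_j|,& &h\in I_j\setminus\{0\},\\
|J\cap(J''+Z_{j-1}+h)|&=m+O_*(1+\sqrt m),& m&=|J||J''|/|I_{j-1}|,& &h\in K_{j-1}.
\end{align*}
\end{lemma}

\begin{proof}
Order each $I_j$ by independent uniform labels in $[0,1]$. First consider the sets of elements whose labels lie in given real intervals with endpoints in $2^{-4j}\Z$. Both counts are sums of independent variables with values in $[0,2q]$. To see this, group the elements into the pairs $\{a,a+h\}$ in the first case, and by cosets of $Z_{j-1}$ in the second.

By Bernstein's inequality, a count with mean $m$ deviates from $m$ by $O(qj+\sqrt{qjm})$ outside an event of probability $2^{-20j}$. The same holds for the sizes of the sets, so the means may be expressed by the actual sizes at the cost of $O_*(1+\sqrt m)$. There are $O(2^{18j})$ choices of intervals and $h$. With probability $1-O(2^{-2j})$, the grid separates all labels of $I_j$ and $I_{j-1}$, and then every interval of the orders is of the form considered. The Borel-Cantelli lemma concludes the proof.
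\end{proof}

The graph has three kinds of edges.

\emph{Radial edges.} Given two vertices, let $j$ be such that the smaller position lies in $[r_j,r_{j+1})$. Write them with $j$-sites as $(p,a)$ and $(p',a')$. They are joined if
\[
a+a'\in\alpha+[N(p,p',\alpha)]\qquad\text{for some }\alpha\in A_j .
\]

\emph{Horizontal edges.} A vertex $x$ with $r=\rho(x)\in[r_j,r_{j+1})$ is joined to $x+s$ for all $s$ in
\[
S(r)=\big(K_{j_0-1}\cup\dots\cup K_{j-1}\cup([h(r)]+Z_j)\big)\setminus\{0\},
\]
where $h(r)=\lfloor|I_j|\min\{1,(5(r-r_j)/L_j-1)_+\}\rfloor$. So the elements of $K_j$ are added gradually between $r_j+L_j/5$ and $r_j+2L_j/5$.

\emph{Reflected edges.} Number the $j_0$-sites near $r_{j_0}$ consecutively by $i\in\Z$, such that $i\ge0$ for those used in $X$. For $i>i'\ge0$, join $(i,a)$ and $(i',a')$ if, for some $\alpha\in A_{j_0}$, the sum $a+a'+\alpha$ is among the \emph{last} $N(i,-1-i',\alpha)$ elements of $I_{j_0}$.

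The three edge sets are disjoint, because only horizontal edges preserve the position and $N=o(|I_j|)$. Hence, we have defined a combinatorial graph. Until the end of Section~\ref{s:gap} we only consider vertices $x$ with $\rho(x)\ge r_{j_0}+3\ell_{j_0}$, so that reflected edges play no role. The superscript $\rad$ refers to the graph of radial edges.

\subsection{Counting paths}
\emph{Block $j$} consists of the vertices with position in $[r_j-15\ell_j,r_{j+1}-15\ell_{j+1})$. Fix $x$ in block $j$, evaluate $\ell$ and $D$ at $\rho(x)$, put
\[
u=\rho-\rho(x),
\]
and write all vertices near $x$ with $j$-sites. Define
\[
b^\circ\big((p,a),(p',a')\big)=N^\circ(p,p',\alpha)/|I|\qquad\text{if }a+a'\in\alpha+I,\ \alpha\in A,
\]
and $b^\circ=0$ if $a+a'\notin K_{j-1}$. This is the ideal density of radial edges. That is also true for the edges near $x$ with an endpoint to the left of $r_j$. Indeed, there $\vartheta_{j-1}=\pi/2$ and $\vartheta_j=0$. So these edges are given by $a+a'\in[N]+Z_{j-1}$ with $[N]\subseteq I_{j-1}$, and $N/|I_{j-1}|=b^\circ+O_*(1/D)$.

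Let $c_p(z)$ be the number of radial paths $x\sim y\sim z$ with $y$ in the site $p$, and put
\[
c_p^\circ(z)=\sum_{y\in p}b^\circ(x,y)b^\circ(y,z),\qquad c(z)=\sum_pc_p(z),\qquad c^\circ(z)=\sum_pc_p^\circ(z).
\]
Only $O_*(D)$ vertices $z$ are relevant. Call such a $z$ \emph{exceptional} if it has the same $I_j$-component or the same $I_{j-1}$-component as $x$. There are $O_*(1)$ of them. Lemmas~\ref{l:round} and~\ref{l:random} give
\begin{equation}\label{eq:paths}
c_p(z)=c_p^\circ(z)+O_*\big(1+c_p^\circ(z)^{1/2}\big)\qquad\text{for non-exceptional }z .
\end{equation}

\section{The position function}\label{s:radial}

We call $x$ \emph{regular} if $|\rho(x)-r_j|\ge D_j^{-0.05}$ for all $j$, and \emph{singular} otherwise. Let $E$ and $F$ be as in \eqref{eq:pol} for the radial graph and the function $u$.

\begin{proposition}\label{p:radial}
Let $x$ be in block $j$, and let
\[
\mathcal E_1=\Big|\Gamma_2^\rad(u)(x)+\frac{\sigma^4}4H''(\rho(x))\Big|,\qquad
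\mathcal E_2=\sum_{z:\,c(z)>0}\frac{E(z)^2}{c(z)}+\max_yF(y)^2 .
\]
Then $\mathcal E_1,\mathcal E_2\preceq1$. If $x$ is regular, then $\mathcal E_1\lesssim1/q$ and $\mathcal E_2\lesssim L^{-2}+D^{-0.02}$.
\end{proposition}

We first note that sums over sites may be replaced by integrals.

\begin{lemma}\label{l:quad}
If $\psi$ is supported within $O(\ell)$ of $\rho(x)$ and $|\psi^{(k)}|\lesssim_k\ell^{-k}$ for all $k\ge0$, then
\[
|G_{j-1}|\sum_p\psi(\rho(p))=\int\psi\,e^H\,dr+O\big(D^{-10}\ell e^{H(\rho(x))}\big).
\]
\end{lemma}

\begin{proof}
Fix $\zeta$. As a function of $T_j-\eps_\zeta\tau_j$, the function $\psi$ has $k$-th derivative $O(W^{-k})$ and support of length $O(W)$. By Poisson summation, the sum over the sites $(n,\zeta)$ is $\int\psi\,(T_j'-\eps_\zeta\tau_j')\,dr+O(W^{1-k})$ for every $k$. Now sum over $\zeta$, and use $\sum_\zeta\eps_\zeta=0$ and $W\ge D^\eta$.
\end{proof}

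\begin{proof}[Proof of Proposition~\ref{p:radial}]
\emph{Step 1: $\mathcal E_1$ and $F$.} For $k=0,1,2$, let $M_k(y)$ be the sum of $(\rho(y')-\rho(y))^k$ over the radial neighbors $y'$ of $y$, and let
\[
m_k(r)=\int s^k\,e^{(H(r+s)-H(r))/2}\,\ell(r+\tfrac s2)^{-3}\,\varphi\big(s/\ell(r+\tfrac s2)\big)\,ds .
\]
By Lemmas~\ref{l:round} and~\ref{l:quad}, we have $M_k(y)=m_k(\rho(y))+O_*(\ell^k)$ at $x$ and its neighbors. For regular $x$ and $k=1,2$, the error is $O(\ell^k/q)$.

Substitute $s=\ell(r)t$ and expand the slowly varying factors. The integrand, without the power of $s$, becomes $\ell^{-3}$ times
\[
\varphi(t)+\frac{\ell t}2\Big(H'\varphi(t)-\frac{\ell'}{\ell}\big(3\varphi(t)+t\varphi'(t)\big)\Big)+O(\ell^2D^{0.2}),
\]
and the bound on the remainder survives two differentiations in $r$. Since $\int t^2(3\varphi+t\varphi')\,dt=0$, we obtain
\[
m_0/D=1,\qquad m_1=\sigma^2H'/2,\qquad m_2=\sigma^2,
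\]
up to errors which are $O(D^{-1/4})$ together with their first two derivatives. Now
\[
\Gamma_2^\rad(u)(x)=\frac14\sum_y(M_2(y)-M_2(x))-\frac12\sum_yu(y)(M_1(y)-M_1(x)).
\]
Taylor expansion of $m_1$ and $m_2$ at $\rho(x)$ shows that their contribution is $-\sigma^4H''/4+O(D^{-0.2})$. The errors $M_k-m_k\circ\rho$ contribute $O_*(1)$, and $O(1/q)$ if $x$ is regular. This proves the bounds on $\mathcal E_1$. The same expansions give $|F(y)|\lesssim L^{-1}+D^{-1/4}$.

\emph{Step 2: the ideal weights.} Let $E^\circ(z)=\sum_pc_p^\circ(z)(u(z)-2u(p))$. We claim that
\begin{equation}\label{eq:ideal}
\sum_{z:\,c^\circ(z)\ge1}E^\circ(z)^2/c^\circ(z)\lesssim L^{-2}.
\end{equation}
Put $r=\rho(x)$ and $s_0=u(z)$, and let $\alpha$ be the $A$-component of $z$ relative to $x$. By Lemma~\ref{l:quad}, up to errors $O(D^{-8})$,
\[
c^\circ(z)=\gamma\int\sum_{\beta\in A}P(s,\beta)\,ds,\qquad E^\circ(z)=\frac\gamma2\int\sum_{\beta\in A}(P-P^*)(s,\beta)\,(s_0-2s)\,ds .
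\]
Here $\gamma=|G_{j-1}||I|^{-1}e^{-(H(r)+H(r+s_0))/2}$ and
\[
P(s,\beta)=\nu_{r+s/2}(s,\beta)\,\nu_{r+(s+s_0)/2}(s_0-s,\alpha+\beta),\qquad P^*(s,\beta)=P(s_0-s,\alpha+\beta).
\]
The products $P$ and $P^*$ have the same two factors, with base points shifted by $O(\ell)$. So \eqref{eq:lip} gives $(\sqrt P-\sqrt{P^*})^2\lesssim L^{-2}\ell^{-4}\bar\mu(\beta)\bar\mu(\alpha+\beta)$. By Cauchy-Schwarz,
\[
E^\circ(z)^2/c^\circ(z)\lesssim\gamma\,\ell^{-1}L^{-2}\bar\mu(\alpha)+D^{-8}.
\]
There are $O(\ell/\gamma)$ vertices $z$ for each $\alpha$, and $\sum_\alpha\bar\mu(\alpha)=2$. This proves \eqref{eq:ideal}.

\emph{Step 3: the general bound.} If $z$ is non-exceptional and $c(z)\ge c^\circ(z)/2\ge1/2$, then \eqref{eq:paths} gives
\[
E(z)^2/c(z)\lesssim E^\circ(z)^2/c^\circ(z)+O_*(\ell^2).
\]
For the remaining $z$ we use $E(z)^2/c(z)\lesssim\ell^2c(z)$. By \eqref{eq:paths}, they either satisfy $c(z)\preceq1$ or are exceptional, in which case $c(z)\lesssim D$. Summing over $z$ gives $\mathcal E_2\preceq1$.

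\emph{Step 4: regular vertices.} Near $x$, the vertex set is now the group $\Z\times G_j$, and we take $x$ as the origin. We call the cosets of $I$ \emph{cells}. Two cells $v,w$ have a weight $N(v,w)$, and their vertices are radially adjacent if the sum of the $I$-components lies in $[N(v,w)]$.

The function $\sqrt{N^\circ}$ is the product of $\sqrt\varphi$, $\sqrt\mu$ and a factor $O(\sqrt D)$ with Lipschitz logarithm. Translating both cells by $O(W)$ changes the arguments of these three functions by $O(\ell)$. Therefore, for all cells near $x$,
\begin{equation}\label{eq:shift}
N(v+v',w+v')-N(v,w)\preceq1+N(v,w)^{1/2},\qquad |u(v)+u(w-v)-u(w)|\lesssim\ell^2 .
\end{equation}
Call $z$ \emph{heavy} if $c^\circ(z)\ge D^{0.05}$ and \emph{light} otherwise. This depends only on the cell $w$ of $z$.

First, let $z$ be heavy and non-exceptional, with $I$-component $h$. Put
\[
\xi_v=\big|[N(0,v)]\cap([N(v,w)]+h)\big|-N(0,v)N(v,w)/|I| .
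\]
Then $\xi_v\preceq\sqrt D$ and $E(z)-E^\circ(z)=\sum_v\xi_v(u(w)-2u(v))+O_*(\ell)$. The definition of $\xi_v$ is symmetric in the two weights, and passing from $v$ to $w-v$ exchanges them up to the errors in \eqref{eq:shift}. Hence, $\xi_v-\xi_{w-v}$ is a sum of two error terms of Lemma~\ref{l:random}, each with
\[
m\preceq1+\big(N(0,v)N(v,w)/|I|\big)^{1/2}\preceq c^\circ(z)^{1/2}.
\]
Pairing $v$ with $w-v$ and using the second part of \eqref{eq:shift}, we get $E(z)-E^\circ(z)\preceq\ell\,c^\circ(z)^{1/4}$. Also, $c(z)\asymp c^\circ(z)$. Thus, these $z$ contribute $O(L^{-2})+O_*(D^{-0.025})$ to $\mathcal E_2$.

For the other $z$, let $a(z)\le c(z)$ be the number of radial paths $0\sim y\sim z$ for which $0\sim z-y\sim z$ is not a radial path. The remaining paths cancel in pairs up to $O(\ell^2)$, so
\[
E(z)^2/c(z)\lesssim\ell^2a(z)+\ell^4c(z).
\]
Summed over the light and the exceptional $z$, the last term gives $O_*(D^{-0.95})$. By \eqref{eq:shift}, we always have $a(z)\preceq\sqrt D$, so the exceptional $z$ contribute $O_*(D^{-1/2})$.

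It remains to bound the sum of $a(z)$ over a light cell $w$. Let $N_1=N(0,v)$ and $N_2=N(v,w)$ be non-zero. Since $w$ is light, $N_1N_2\preceq D^{1.05}$. We claim that $N_1,N_2\le D^{0.8}$. Note that $\theta\succeq D^{-0.1}$, because $x$ is regular. If $|u(w)|\le3\ell/2$, then $c^\circ\succeq\theta D$ on $w$, which is excluded. Now suppose that one of the two steps has length $t\ell$ and weight larger than $D^{0.8}$. Then $e^{-1/(1-t^2)}\gtrsim D^{-0.2}$. A site next to the midpoint of $x$ and $w$ has distance between $\ell/2$ and $(1+t)\ell/2+O(\ell/W)$ from both. As $1-(\frac{1+t}2)^2\ge\frac12(1-t^2)$, both steps through this site have $\varphi\gtrsim D^{-0.4}$. This gives $c^\circ\succeq\theta D^{0.2}\succeq D^{0.1}$ on $w$, a contradiction.

By \eqref{eq:shift}, the number of paths through $v$ counted by $\sum_{z\in w}a(z)$ is therefore
\[
O_*\big(N_1^{1/2}N_2+N_1N_2^{1/2}\big)=O_*(D^{0.925}).
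\]
So the light $z$ contribute $O_*(D^{-0.075})$ to $\mathcal E_2$.
\end{proof}

\section{Almost null functions}\label{s:gap}

Let $x$ be in block $j$ and $S=S(\rho(x))$. Translations by elements of $S$ preserve positions and radial edges near $x$. For $f$ with $f(x)=0$, define
\[
Q(f)=\Gamma_2^\rad(f)(x)+M(f)(x),\qquad \|f\|^2=D\sum_yf(y)^2+\sum_zc(z)f(z)^2 ,
\]
where $M$ is as in Lemma~\ref{l:aut} and $y$ runs over the radial neighbors of $x$.

\begin{proposition}\label{p:gap}
Consider a sequence of vertices $x$ in blocks $j\to\infty$ (where $j_0\le j$ may vary) and of functions $f$ with $f(x)=0$, $\|f\|=D$ and $\limsup Q(f)/D^2\le0$. Then there is $\lambda\in\R$ such that $\|f-\lambda u/\ell\|=o(D)$ along a subsequence.
\end{proposition}

\begin{proof}
Let $x\sim y\sim z$ be a uniformly random radial path. Let $p$ be the site of $y$, and put $U=u(y)/\ell$ and $V=u(z)/\ell$. All vertices near $x$ have $(1+o(1))D$ radial neighbors. So $y$ is uniform up to a factor $1+o(1)$, and $f(y),f(z)$ are bounded in $L^2$. Moreover, $(U,V)$ converges in law to $(Y,Y+Y')$, where $Y,Y'$ are independent with density $\varphi$. By \eqref{eq:G2},
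\begin{equation}\label{eq:prob}
4\Gamma_2^\rad(f)(x)/D^2=\E f(z)^2-4\E f(y)f(z)+2\E f(y)^2+2(\E f(y))^2+o(1).
\end{equation}

\emph{Step 1: $f(y)$ depends only on the site.} By \eqref{eq:prob}, we have $M(f)(x)\lesssim D^2$. Let $K=K_{j-1}$, or $K=K_j$ provided $K_j\subseteq S\cup\{0\}$. Since $D=o(|K|)$, Lemma~\ref{l:aut} gives, for $s$ uniform in $K$,
\begin{equation}\label{eq:pin}
\E(f(y+s)-f(y))^2\to0 .
\end{equation}
The radial neighbors of $x$ in a site $p$ lie in one coset of $K_{j-1}$. If $\bar f(p)$ is the average of $f$ over this coset, then $f(y)-\bar f(p)\to0$ in $L^2$.

\emph{Step 2: the site given the endpoint.} Evaluate $\theta$ and $\mu$ at $\rho(x)$, and let $\alpha$ be the $A$-component of $z$ relative to $x$. Fix $\delta>0$. Call $z$ \emph{good} if it is non-exceptional, $|V|\le2-\delta$, and either $\alpha=0$ or $\theta\ge D^{-0.1}$.

Uniformly in $p$, the conditional probability that $z$ is not good is at most $\eps(\delta)+o(1)$, where $\eps(\delta)\to0$ as $\delta\to0$. Indeed, $y$ has $O_*(1)$ exceptional neighbors, and $|V|>2-\delta$ forces the second step to be longer than $(1-\delta-o(1))\ell$. If $\theta<D^{-0.1}$, then by Lemma~\ref{l:round}(a) only a fraction $O(D^{-0.1})$ of the edges from a vertex into any given site changes the $A$-component.

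Let $d_p$ be the number of radial neighbors of $x$ in $p$. For good $z$, \eqref{eq:paths} and \eqref{eq:lip} give
\begin{equation}\label{eq:cp}
c_p(z)=\frac{N_0}{|I|}\,(\mu*\mu)(\alpha)\,d_p\,\big(\varphi(V-u(p)/\ell)+o(1)\big)+O_*\big(1+\sqrt{d_p}\big).
\end{equation}
Summing over $p$, we find
\begin{equation}\label{eq:c}
c(z)=\frac{N_0D}{|I|}\,(\mu*\mu)(\alpha)\,\big((\varphi*\varphi)(V)+o(1)\big)\succeq D^{0.9}.
\end{equation}
Since $\sum_pd_p\bar f(p)^2\lesssim D$, the error terms in \eqref{eq:cp} contribute only $O_*(\sqrt D)$ to $\sum_pc_p(z)\bar f(p)$. Hence, uniformly for good $z$,
\begin{equation}\label{eq:cond}
\E(\bar f(p)\mid z)=\Phi(V)+o(1),\qquad\text{where }\ \Phi(t)=\frac{\E[\bar f(p)\varphi(t-U)]}{(\varphi*\varphi)(t)} .
\end{equation}

\emph{Step 3: passing to the limit.} Along a subsequence, the signed measures $\E[f(y);U\in\cdot\,]$ and $\E[f(z);V\in\cdot\,]$ converge weakly to $\psi\varphi\,dt$ and $\Psi(\varphi*\varphi)\,dt$, and
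\[
\E f(y)^2\to\E\psi(Y)^2+\delta_1,\qquad \E f(z)^2\to\E\Psi(Y+Y')^2+\delta_2
\]
with $\delta_1,\delta_2\ge0$. By equicontinuity, $\Phi(t)\to\E(\psi(Y)\mid Y+Y'=t)$ uniformly for $|t|\le2-\delta$. By Cauchy-Schwarz, the $z$ which are not good contribute $O(\eps(\delta)^{1/2})+o(1)$ to $\E\bar f(p)f(z)$. Using \eqref{eq:cond} and letting $\delta\to0$, we obtain $\E f(y)f(z)\to\E\psi(Y)\Psi(Y+Y')$. So \eqref{eq:prob} converges to
\[
\E\big(\Psi(Y+Y')-\psi(Y)-\psi(Y')\big)^2+2\delta_1+\delta_2 .
\]
This limit is not positive, since $M(f)\ge0$. Thus, $\delta_1=\delta_2=0$, and $\Psi(t+t')=\psi(t)+\psi(t')$ almost everywhere on $(-1,1)^2$. Applying $\partial_t\partial_{t'}$ in the sense of distributions gives $\Psi(t)=\lambda t+2\beta$ and $\psi(t)=\lambda t+\beta$ for some $\lambda,\beta\in\R$. As $\delta_1=\delta_2=0$, it follows that
\begin{equation}\label{eq:affine}
f(y)-\lambda U-\beta\to0\quad\text{and}\quad f(z)-\lambda V-2\beta\to0\qquad\text{in }L^2 .
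\end{equation}

\emph{Step 4: $\beta=0$.} Condition $y$ on $|U|\le1/2$. If $\theta\ge1/2$, let $K=K_{j-1}$. If $\theta<1/2$, let $K=K_j$, which is then contained in $S\cup\{0\}$, and condition $y$ also on having the same $A$-component as $x$. In both cases, the conditioning event has probability bounded below.

Let $z'=y+s$ with $s$ uniform in $K$. Each value of $z'$ has probability $O(N_0/(Dq|I|))$ in the first case and $O(N_0/(D|I|))$ in the second. By \eqref{eq:c}, this is $O(c(z')/D^2)$ unless $z'$ is exceptional, which has probability $o(1)$. So \eqref{eq:affine} gives $f(z')-\lambda U-2\beta\to0$ in probability. On the other hand, \eqref{eq:pin} and \eqref{eq:affine} give $f(z')-\lambda U-\beta\to0$. Hence, $\beta=0$, and \eqref{eq:affine} is the assertion.
\end{proof}

\begin{corollary}\label{c:gap}
There is $c_0>0$ such that, for large $j$ and all $x$ in block $j$, we have $Q(g)\ge c_0\|g\|^2$ whenever $g(x)=0$ and $\Gamma^\rad(u,g)(x)=0$.
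\end{corollary}

\begin{proof}
If $\|g\|=0$, then $Q(g)=M(g)(x)\ge0$. If the claim failed, we could therefore apply Proposition~\ref{p:gap} to a sequence with $\|g\|=D$. The orthogonality forces $\lambda=0$, contradicting $\|g\|=D$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We first account for the fact that $S(r)$ is not constant.

\begin{lemma}\label{l:turn}
Let $x$ be in block $j$ with $\rho(x)\ge r_{j_0}+3\ell_{j_0}$, and let $f=\lambda u+g$ with $g(x)=0$. Then
\[
|\Gamma_2(f)(x)-Q(f)|\lesssim o(1)\|g\|^2+\frac{\log j}{L}\,|\lambda|\,\|g\| .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:aut}, the difference comes only from the pairs $(y,s)$ where $y$ is a radial neighbor of $x$ and $s\in S(\rho(y))\triangle S(\rho(x))$. By the definition of $\Gamma_2$, such a pair contributes
\[
\pm\tfrac14(f(y+s)-f(y))(f(y+s)-3f(y))=\pm\tfrac14(g(y+s)-g(y))\big(g(y+s)-3g(y)-2\lambda u(y)\big).
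\]
These pairs occur only where $x$ is regular and $\theta=1$. Put $\eps=\ell(\log j)/L$. The elements $s$ lie in $J+Z_j$ for an interval $J\subseteq I$ with $q|J|\lesssim\eps D$. So each $y$ occurs in $O(\eps D)$ pairs.

We claim that each $z$ is of the form $y+s$ for $O(\eps c(z))$ pairs. Let $h$ be the $I$-component of $z$ relative to $x$. The possible $y$ lie in $2q$ cells, each of weight $O(N_0/q)$. If $h\ne0$, Lemma~\ref{l:random} bounds the number of pairs by $O(N_0|J|/|I|)+O_*(1)$, and it gives $c(z)\asymp N_0D/(q|I|)$ as in \eqref{eq:c}. If $h=0$, there are at most $2q|J|$ pairs, while $c(z)=\sum_v\min\{N(0,v),N(v,w)\}\gtrsim D$ for the cell $w$ of $z$. This proves the claim.

By Cauchy-Schwarz, the sum of all contributions is $O(\eps\|g\|^2+|\lambda|\ell\eps D\|g\|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $CD(0,\infty)$ holds if $j_0$ is large enough, and then estimate the volume.

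\emph{Curvature away from the left end.} Let $x$ be in block $j$ with $\rho(x)\ge r_{j_0}+3\ell_{j_0}$, and let $f(x)=0$. Write $f=\lambda u+g$ with $\Gamma^\rad(u,g)(x)=0$. Since $\delta_su=0$ for $s\in S$, we have
\[
Q(f)=\lambda^2\Gamma_2^\rad(u)(x)+2\lambda\Gamma_2^\rad(u,g)(x)+Q(g).
\]
By \eqref{eq:pol} and Cauchy-Schwarz, $|\Gamma_2^\rad(u,g)(x)|\lesssim\mathcal E_2^{1/2}\|g\|$. Corollary~\ref{c:gap} and Lemma~\ref{l:turn} now yield
\[
\Gamma_2(f)(x)\ge\lambda^2\Big(-\frac{\sigma^4}4H''(\rho(x))-\mathcal E_1-C\mathcal E_2-C\frac{(\log j)^2}{L^2}\Big)
\]
with $C$ independent of $x$ and $j_0$. We apply \eqref{eq:concave} and Proposition~\ref{p:radial}. For singular $x$, the first term in the bracket is at least of order $D^{0.01}$, and the others are $O(D^{0.001})$. For regular $x$, the first term is at least of order $\sqrt jL^{-2}$. The others are $O((\log j)^2L^{-2})$, because $1/q$ and $D^{-0.02}$ are exponentially small in $j$ while $L=e^{O(\sqrt j)}$. In both cases, $\Gamma_2(f)(x)\ge0$ for large $j$.

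\emph{Curvature at the left end.} Let $\rho(x)<r_{j_0}+3\ell_{j_0}$. We double the graph by adding the sites $i<0$, with their positions as $j_0$-sites. We copy the radial and horizontal edges by the reflection $i\mapsto-1-i$. A reflected edge between $(i,a)$ and $(i',a')$ is replaced by the edge between $(i,a)$ and $(-1-i',a')$ and its mirror image, and these count as radial. Functions on $X$ correspond to even functions on the double, and this correspondence preserves $\Delta$ and $\Gamma_2$.

Suppose first that $\rho(x)\ge r_{j_0}+1.6\ell$. Then all neighbors of $x$ have distance at least $(0.6-o(1))\ell$ from the axis. So the radial edges at $x$ and at its neighbors have exactly the weights $N$ of Lemma~\ref{l:round}. The only change is that the edges crossing the axis use final instead of initial segments of $I$. This does not affect \eqref{eq:paths}. Since $x$ is singular, the argument above applies unchanged.

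Now suppose that $\rho(x)<r_{j_0}+1.6\ell$. In the double, the weight between two sites near $x$ at distance $t\ell$ is $N_0(\varphi(t)+o(1))/q$ for every $\alpha$, except that a site is not joined to its own mirror image. Hence, \eqref{eq:cp} holds for all but one site $p$. That site contributes $O((d_p/D)^{1/2})=o(1)$ to \eqref{eq:cond}. So the proof of Proposition~\ref{p:gap} is valid in the double.

Assume that for arbitrarily large $j_0$ there are such an $x$ and an even $f$ with $f(x)=0$ and $\Gamma_2(f)(x)=Q(f)<0$. We normalize $\|f\|=D$. Then $\|f-\lambda u/\ell\|=o(D)$ along a subsequence, and $\lambda\ne0$. Consider the vertices $z$ with $u(z)/\ell\in[-1.9,-1.7]$, which carry a fixed positive fraction of the radial paths. Their mirror images $\bar z$ satisfy $u(\bar z)/\ell\in[-1.5-o(1),1.9+o(1)]$. By \eqref{eq:c}, $c(z)\asymp c(\bar z)$ for all but $O_*(1)$ of them. Since $f(z)=f(\bar z)$, we get $\|f-\lambda u/\ell\|\gtrsim|\lambda|D$, a contradiction.

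\emph{Volume growth.} Fix a large $j_0$ and a vertex $o$ of smallest position, and pass to the connected component of $o$. Every vertex has a radial neighbor whose position is larger by at least $\ell/2$ and at most $\ell$. For large $j$, we therefore reach a vertex $x$ with position in $[r_j+L_j/2,r_{j+1})$ in $O(r_{j+1}/\ell_{j+1})\le2^j$ steps. All vertices of $x+K_{j_0-1}+\dots+K_j$ are within $j$ horizontal steps of $x$. Hence,
\[
|B_{2^{j+1}}(o)|\ge2^{k_j-k_{j_0-1}},
\]
which gives the lower bound since $k_j\ge\eta j^2/2$.

Conversely, crossing $[r_{j-1},r_j]$ takes at least a constant times $L_{j-1}/\ell_{j-1}\ge2^{j/2}$ steps. There are $e^{O(j^2)}$ vertices with position less than $r_{j+1}$, and their degree is $O(2^j)$. This gives the upper bounds on the volume and on the degree.
\end{proof}

\section{Completeness, volume doubling and dimension}\label{s:appl}

A graph is \emph{complete} in the sense of \cite{HL} if there are finitely supported functions increasing pointwise to $1$ whose carr\'e du champ tends to zero uniformly. It is \emph{stochastically complete} if the minimal heat semigroup $P_t$ satisfies $P_t1=1$. The growth in Theorem~\ref{thm:main} is not caused by a failure of these properties or of the gradient estimates.

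\begin{corollary}
The graph of Theorem~\ref{thm:main} is complete and stochastically complete. For all finitely supported $f\ge0$ and $t\ge0$,
\[
\Gamma(P_tf)\le P_t\Gamma(f)\qquad\text{and}\qquad 2t\,\Gamma(P_tf)\le P_tf^2-(P_tf)^2 .
\]
However, $\sup_R|B_{2R}(o)|/|B_R(o)|=\infty$, and $CD(0,n)$ fails for every finite $n$.
\end{corollary}

\begin{proof}
The function $\Gamma(\rho)$ is bounded and the sublevel sets of $\rho$ are finite. So the functions $\min\{1,(2-\rho/k)_+\}$ show completeness. Complete graphs in this sense with $CD(0,\infty)$ and counting measure are stochastically complete by \cite[Theorem~1.2]{HL}. The two estimates hold on every combinatorial graph with $CD(0,\infty)$ by \cite[Theorem~1.1]{KM}.

A bounded doubling ratio would imply polynomial growth. Finally, let $r=\rho(x)$ be close to $r_j+L_j/2$. By Proposition~\ref{p:radial} and Step~1 of its proof,
\[
\Gamma_2(\rho)(x)\asymp(\log r)^3/r^2,\qquad(\Delta\rho(x))^2\asymp(\log r)^6/r^2 .
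\]
The ratio of these two quantities tends to zero, so no finite dimension is possible.
\end{proof}

\end{document}
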